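\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Optimal estimated transversality on 2-calibrated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

Approximately holomorphic geometry, as founded by Donaldson \cite{Do96}, rests on one perturbation statement: a section of a high power of the pre-quantum line bundle can be moved by at most $\delta$ so as to become $\eta$-transverse, with $\eta>0$ independent of the power. Auroux \cite{Au01} extended it to jets and stratifications, and Mart\'inez Torres (\cite{MT}, theorems 7.1 and 7.2) to 2-calibrated manifolds. These theorems only assert that $\eta$ is positive. The purpose of this paper is to find how large it can be.

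One would hope for $\eta$ proportional to $\delta$. We show that this is false, and we determine the correct order up to a constant factor. For the zero section of $L^{\otimes k}$ over a 2-calibrated manifold of dimension $2n+1$ it is
\[
\eta\asymp\delta\left(\frac{\log\log(1/\delta)}{\log(1/\delta)}\right)^{n}.
\]
Over a symplectic manifold of dimension $2n$ the exponent is $n/2$. To treat both cases at once we let the distribution have any codimension.

\begin{definition}
An integral 2-calibrated manifold of corank $q\geq0$ is a closed manifold $M^{2n+q}$, $n\geq1$, with a distribution $D$ of rank $2n$ and a closed integral 2-form $\omega$ which is non-degenerate on $D$.
\end{definition}

The manifolds of \cite{MT} have $q=1$. We fix a compatible almost complex structure $J$ on $D$, and a metric $g$ such that $g_{\mid D}=\omega(\cdot,J\cdot)$ and $D^\perp$ is the $\omega$-orthogonal of $D$. Norms and distances are taken in $g_k=\pi kg$. Let $L$ be a Hermitian line bundle with curvature $-2\pi i\omega$. Let $E$ be a Hermitian bundle of rank $m$ with connection, both having as structure group a closed subgroup $\Gamma\subset U(m)$, and put $E_k=E\otimes L^{\otimes k}$. We split $\nabla_D=\partial+\bar\partial$. A sequence of sections $\tau_k$ of $E_k$ is approximately holomorphic (A.H.) if there are constants $C_j$ with
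\[
|\nabla^j\tau_k|\leq C_j,\qquad |\nabla^j\bar\partial\tau_k|\leq C_jk^{-1/2},\qquad j\geq0.
\]
A section $\tau$ is $\eta$-transverse to $\mathbf 0$ along $D$ if at every point either $|\tau|\geq\eta$ or $\nabla_D\tau$ has a right inverse of norm at most $\eta^{-1}$.

The pseudo-holomorphic jet $j^r_D\tau=(\tau,\partial\tau,\dots,\partial^r_{\rm sym}\tau)$ is a section of a Hermitian bundle $\J^r_DE_k$. Its model fiber is the space $\J^r$ of polynomial maps $\C^n\to\C^m$ of degree at most $r$, the jet being read as the polynomial $\zeta\mapsto\sum_j\partial^j\tau(\zeta,\dots,\zeta)/j!$. By a \emph{unit} we mean the $r$-jet at $0$ of a holomorphic function not vanishing at $0$. Units act on $\J^r$ by multiplication.

\begin{definition}
A subset of $\J^r$ is invariant if it is preserved by $U(n)\times\Gamma$ and by the units. It is admissible if moreover it is a closed complex algebraic subset.
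\end{definition}

An invariant set defines a subset of every fiber of $\J^r_DE_k$, which we denote by the same letter. We write
\[
\lambda(\delta)=\frac{\log(1/\delta)}{\log\log(1/\delta)}.
\]
Our main result is the following pair of theorems. The condition $2c>q$ in them says that the real codimension of $A$ exceeds the dimension of $M$.

\begin{theorem}\label{thm:main}
Let $A\subset\J^r$ be admissible of complex codimension at least $n+c$, where $2c>q$, and let $h\in\mathbb N$. There exist $\gamma,\delta_0>0$, depending only on $n,q,m,r,h$ and $A$, with the following property. For every $0<\delta\leq\delta_0$ and every A.H. sequence $\tau_k$ with $|\tau_k|\leq1$, there is an A.H. sequence $\sigma_k$ such that for all $k\gg1$:
\begin{enumerate}
\item $|\nabla_D^j(\sigma_k-\tau_k)|\leq\delta$ for $j=0,\dots,h$.
\item $\dist(j^r_D\sigma_k(x),A)\geq\gamma\,\delta\,\lambda(\delta)^{-n/(2c-q)}$ for all $x\in M$.
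\end{enumerate}
\end{theorem}

This is optimal for every $A$ and on every $M$.

\begin{theorem}\label{thm:opt}
Let $A\subset\J^r$ be admissible, non-empty and of complex codimension exactly $n+c$, where $2c>q$. There exist $\gamma',\delta_0'>0$, depending only on $n,q,m,r$ and $A$, with the following property. For every $0<\delta\leq\delta_0'$ there is an A.H. sequence $\tau_k$ with $|\tau_k|\leq1$, such that every A.H. sequence $\sigma_k$ with $|\sigma_k-\tau_k|\leq\delta$ satisfies
\[
\min_{x\in M}\dist(j^r_D\sigma_k(x),A)\leq\gamma'\,\delta\,\lambda(\delta)^{-n/(2c-q)}\qquad\text{for all }k\gg1.
\]
\end{theorem}

Transversality amounts to avoiding the non-transverse jets of the next order. For the zero section this gives the formula announced above.

\begin{corollary}\label{cor:zero}
Let $q\in\{0,1\}$ and $1\leq m\leq n$. For small $\delta$, every A.H. sequence with $|\tau_k|\leq1$ has an A.H. perturbation as in item (1) of theorem \ref{thm:main} which for $k\gg1$ is $\eta$-transverse to $\mathbf 0$ along $D$, with
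\[
\eta=\gamma\,\delta\,\lambda(\delta)^{-n/(2-q)},\qquad\gamma=\gamma(n,m,h)>0.
\]
The statement becomes false if $\gamma$ is replaced by a large enough constant.
\end{corollary}

In particular, rescaling shows that the constant $\eta$ in theorem 7.1 of \cite{MT} must be understood to depend on a bound for $|\tau_k|$.

Let now $\mathcal S$ be a finite family of smooth, locally closed, invariant complex algebraic subsets of $\J^r$. The zero section, the rank strata, and the Thom--Boardman strata of the projectivization, which are the strata used in the applications of \cite{MT}, are of this kind. Let $\Sigma(\mathcal S)\subset\J^{r+1}$ be the closure of the set of $(r+1)$-jets of those holomorphic germs whose $r$-jet extension fails to be transverse at $0$ to some member of $\mathcal S$. A jet at distance $\eta$ from $\Sigma(\mathcal S)$ remains transverse under every change of size less than $\eta$.

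\begin{corollary}\label{cor:strat}
Let $q\in\{0,1\}$. The set $\Sigma(\mathcal S)$ is admissible of codimension at least $n+1$. Hence the sequence $\sigma_k$ of theorem \ref{thm:main} can be chosen so that
\[
\dist(j^{r+1}_D\sigma_k,\Sigma(\mathcal S))\geq\gamma\,\delta\,\lambda(\delta)^{-n/(2-q)},
\]
and this order is optimal whenever the codimension is $n+1$. If $\mathcal S$ is a Whitney (A) stratification of a closed set, then for $k\gg1$ the jet $j^r_D\sigma_k$ meets all strata transversely along $D$, with angle bounded from below independently of $k$ and of the point.
\end{corollary}

The freedom in the corank extends corollary 1.2 of \cite{MT}.

\begin{corollary}\label{cor:imm}
For every $q\geq0$ and all $k\gg1$ there are maps $\phi_k\colon M\to\C\mathbb P^{2n+\lfloor q/2\rfloor}$ which are immersions along $D$ and satisfy $[\phi_k^*\omega_{FS}]=k[\omega]$.
\end{corollary}

Theorem \ref{thm:main}, like theorem 7.1 of \cite{MT}, makes the perturbation small only along $D$. It is pointed out in \cite{MT} that the intrinsic theory does not control the size of the full derivative. Our last theorem does so. It also applies over submanifolds, and to strata which are neither algebraic nor approximately holomorphic.

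\begin{definition}
A bounded system of equations consists, for each $k$, of points $y_i$ in the total space of $\J^r_DE_k$ and smooth maps $f_i\colon B(y_i,2\rho)\to\R^{l_i}$, with $\rho>0$ fixed. The following must be bounded independently of $k$ and $i$: the norm of $y_i$, the number of points $y_i$ over a unit ball of $M$, each derivative of $f_i$, and a right inverse of the derivative of $f_i$ along the fibers.
\end{definition}

\begin{theorem}\label{thm:smooth}
Fix a closed submanifold $X\subset M$, a bounded system of equations, $h\in\mathbb N$, $\nu>0$ and constants $(C_j)$. For all small enough $\delta$ the following holds. Given sections $\tau_k$ with $|\nabla^j\tau_k|\leq C_j$, there are sections $\sigma_k$, with $\sigma_k-\tau_k$ A.H., such that for all $k\gg1$:
\begin{enumerate}
\item $|\nabla^j(\sigma_k-\tau_k)|\leq\delta$ for $j=0,\dots,h$.
\item For every $i$, the map $f_i\circ j^r_D\sigma_k$ is $\delta^{1+\nu}$-transverse to $\mathbf 0$ along $TX$ at all points of $X$ where $j^r_D\sigma_k\in B(y_i,\rho)$.
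\end{enumerate}
\end{theorem}

This too is optimal: by proposition \ref{pro:full}, for $q=1$ the bounds $\delta^{1+\nu}$ cannot be replaced by any prescribed function of the form $\delta^{1+o(1)}$. One case remains in which we do not know the exact order. It is that of theorem 7.2 of \cite{MT}, where the strata are holomorphic, the sections are A.H. on an ambient symplectic manifold, and transversality is asked only over a submanifold.

The results closest to ours are the following.
\begin{enumerate}
\item[(i)] On a single ball, Donaldson \cite{Do96,Do99} obtains $\eta=\delta\log(1/\delta)^{-p}$ for some $p$, by polynomial approximation and the work of Yomdin \cite{Yo83}. Auroux \cite{Au02} simplified the argument by means of the monotonicity of volume for complex varieties. Hedenmalm and Xie \cite{HX26} have recently given an explicit local estimate on Riemann surfaces, based on the formulas of Crofton and Lelong. We use polynomial approximation and these volume estimates as well. In all these works the local result is globalized by coloring a net and treating the colors in turn, and $\eta$ deteriorates at each turn.
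\item[(ii)] Transversality along $D$ for contact manifolds is due to Ibort, Mart\'inez Torres and Presas \cite{IMP}, and transversality over submanifolds to Mohsen \cite{Mo13}. Mohsen also introduced the language of limit sections \cite{Mo16}, and proved a qualitative avoidance theorem for algebraic sets of jets on projective manifolds \cite{Mo18}. We borrow both points of view.
\end{enumerate}
We know of no earlier determination of the order of $\eta$, local or global.

In section \ref{sec:local} we recall the local theory and build a random perturbation. Section \ref{sec:count} contains a counting estimate in the flat model. In section \ref{sec:main} it is globalized in one step by the Lov\'asz local lemma, which replaces the coloring argument and loses only a constant. Theorems \ref{thm:opt} and \ref{thm:smooth} are proved in sections \ref{sec:opt} and \ref{sec:smooth}, and the corollaries in section \ref{sec:appl}.

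\section{The local approximately holomorphic theory}\label{sec:local}

We put $N=\dim_\C\J^r$. The threshold implied by ``$k\gg1$'' may depend on all the data, including $\delta$. Jets and iterated derivatives along $D$ are computed with a fixed unitary connection on $D$; another choice changes them by $O(k^{-1/2})$.

\subsection{The model}
Let $\F$ be the space of entire maps $F\colon\C^n\to\C^m$ with
\[
\|F\|:=\sup_z|F(z)|e^{-|z|^2/2}<\infty.
\]
For a holomorphic map $f$ we consider two elements of $\J^r$. The ordinary jet $Tf(z)$ is the $r$-jet at $\zeta=0$ of $f(z+\zeta)$. The covariant jet $jf(z)$ is the $r$-jet at $\zeta=0$ of
\[
f(z+\zeta)\,e^{-\bar z\cdot\zeta-|z|^2/2}.
\]
They differ by a unit. The last expression has norm $|f(z+\zeta)|e^{-|z+\zeta|^2/2}e^{|\zeta|^2/2}$, so the Cauchy inequalities give
\begin{equation}\label{eq:cauchy}
|jf(z)|\leq C\sup_{|y-z|<1}|f(y)|e^{-|y|^2/2}.
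\end{equation}

By a \emph{chart} at $x\in M$ we mean normal coordinates $v=(z,s)\in\C^n\times\R^q$ for $g_k$, built from a unitary frame of $D_x$ and an orthonormal frame of $D_x^\perp$, together with trivializations of $D$, $E$ and $L^{\otimes k}$ by radial parallel transport. In a chart $j^r_D\tau$ is a $\J^r$-valued function, and an invariant subset of $\J^r_DE_k$ is a constant subset of $\J^r$.

Charts are rescalings of a compact family of smooth charts. Hence on $|v|\leq2k^{1/6}$ the metric, $D$, $D^\perp$, $J$ and the connection forms differ, with all their derivatives, by $O(k^{-1/2}(1+|v|)^2)$ from the following model (cf. \cite{Do96}, section 2, and \cite{MT}, section 3). The metric is Euclidean, $D=\C^n$, $D^\perp=\R^q$, the connections on $D$ and $E$ are trivial, and the connection form of $L^{\otimes k}$ is
\begin{equation}\label{eq:conn}
\tfrac12\sum_{j}(z_jd\bar z_j-\bar z_jdz_j)-i\,\omega_x(s,ds).
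\end{equation}
The last term involves only the restriction of $\omega$ to $D_x^\perp$, and vanishes if $q\leq1$.

\begin{lemma}\label{lem:limit}
Let $\sigma_k$ be A.H. with $|\sigma_k|\leq K$.
\begin{enumerate}
\item In any sequence of charts, a subsequence of $\sigma_k$ converges in $C^\infty_{\rm loc}$ to $F(z,s)e^{-|z|^2/2}$, where $F$ is smooth, $F(\cdot,s)\in\F$ and $\|F(\cdot,s)\|\leq K$. The jets $j^r_D\sigma_k$ converge to $jF$, taken in the variable $z$.
\item Given $R,\epsilon>0$, for $k\gg1$, for every chart and every $|s|\leq2$, there is $F\in\F$ with $\|F\|\leq K$ and $|j^r_D\sigma_k(z,s)-jF(z)|\leq\epsilon$ for $|z|\leq R$. The threshold for $k$ depends on $\sigma_k$ only through its A.H. constants.
\end{enumerate}
\end{lemma}
\begin{proof}
The Arzel\`a--Ascoli theorem gives a limit, which is annihilated by the operators $\partial/\partial\bar z_j+z_j/2$. Thus it is $Fe^{-|z|^2/2}$ with $F$ holomorphic in $z$. The $(1,0)$-derivatives of the model act on $F$ as the commuting operators $\partial/\partial z_j-\bar z_j$, and these compute $jF$. A sequence of counterexamples to item (2) would contradict item (1).
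\end{proof}

\subsection{Random perturbations}
Fix a cut-off function $\beta\colon\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $a\in M$ and $\xi\in\J^r$, regarded as a polynomial, define in a chart at $a$ the reference section
\[
\psi_a(\xi)=\beta(k^{-1/6}|v|)\,\beta(|s|)\,\xi(z)\,e^{-|z|^2/2}.
\]
Let $\Lambda$ be a maximal $\frac12$-separated subset of $(M,g_k)$. Let $\xi_a$, $a\in\Lambda$, be independent and uniformly distributed in the unit ball of $\J^r$. For $\Lambda'\subset\Lambda$ we put
\[
\chi_{\Lambda'}=\sum_{a\in\Lambda'}\psi_a(\xi_a).
\]

\begin{lemma}\label{lem:random}
The sections $\chi_{\Lambda'}$ are A.H., with constants independent of $\Lambda'$ and of the $\xi_a$. There is $K\geq1$, depending only on $n,q,m,r,h$ and a bound for $|\omega_{\mid D^\perp}|$, such that for $k\gg1$:
\begin{enumerate}
\item $\nabla^j\chi_{\Lambda'}$ and $\nabla_D^j\chi_{\Lambda'}$, $j\leq h$, are bounded by $K$.
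\item If all points of $\Lambda'$ are at distance at least $R\geq0$ from $x$, then $j^r_D\chi_{\Lambda'}$ and $\nabla j^r_D\chi_{\Lambda'}$ are bounded at $x$ by $Ke^{-R^2/8}$.
\item If $\dist(a,x)\leq1$, the linear map $\xi\mapsto j^r_D\psi_a(\xi)(x)$ has an inverse of norm at most $K$. Hence, if $a\in\Lambda'$, for all $w$ and $t$
\begin{equation}\label{eq:small}
\Prob\big(|j^r_D\chi_{\Lambda'}(x)-w|\leq t\big)\leq(Kt)^{2N}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
In the model $\beta(|s|)\xi(z)e^{-|z|^2/2}$ is holomorphic along $D$, and its covariant derivatives are bounded by a polynomial times $e^{-|v|^2/2}$. Comparing with the model, we get for $|\xi|\leq1$ and $k\gg1$
\[
|\nabla^j\psi_a(\xi)|\leq C_je^{-\dist(a,\cdot)^2/4},\qquad
|\nabla^j\bar\partial\psi_a(\xi)|\leq C_j'k^{-1/2}e^{-\dist(a,\cdot)^2/4}.
\]
Here $C_j$ depends only on the model, and the first bound holds for $\nabla_D^j$ and for the jets as well. A ball of radius $t\leq2k^{1/6}$ contains at most $C(1+t)^{2n+q}$ points of $\Lambda$. Summing gives the first assertion and items (1) and (2).

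In the model the map of item (3) is $\xi\mapsto j\xi(z)$, with $|z|\leq1$. This is a translation of polynomials followed by multiplication by a unit, so it has a bounded inverse. To get (\ref{eq:small}), fix all variables except $\xi_a$.
\end{proof}

\section{A counting estimate in the model}\label{sec:count}

We show that the perturbations $G$ which bring the jet of $F+G$ close to $A$ are detected by a short list of tests, each made at one point. It is important that the list serves for a large ball, and yet its length contains no factor for the volume of that ball.

\begin{proposition}\label{pro:count}
Let $A\subset\J^r$ be admissible of codimension at least $n+c$, and let $K\geq1$. There are constants $C,d_0$, depending only on $n,m,r,A$ and $K$, with the following property. Let $d\geq d_0$ be an integer, $e^{-d}\leq\epsilon\leq1$, and $F\in\F$ with $\|F\|\leq d^{d/8}$. Then there are at most
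\[
C\,d^n\,\epsilon^{-2(N-c)}
\]
pairs $(z_i,w_i)\in\C^n\times\J^r$, with $|z_i|\leq d^{1/5}+1$, such that if $\|G\|\leq K$ and
\begin{equation}\label{eq:near}
\dist(j(F+G)(z),A)\leq K\epsilon
\end{equation}
for some $|z|\leq d^{1/5}$, then $|jG(z_i)-w_i|\leq C\epsilon$ for some $i$.
\end{proposition}

\begin{proof}
Put $\rho=d^{1/5}$. The group of units is connected, so it preserves each irreducible component of $A$. As this is the only invariance we use, we may assume $A$ irreducible.

\emph{Step 1: Polynomial approximation.} For $f\in\F$, the Cauchy inequality on circles of radius $\sqrt j$ bounds the homogeneous part of degree $j$ by $\|f\|(e|z|^2/j)^{j/2}$. For large $d$ we have $e(\rho+3)^2\leq d^{1/2}$. So on $|z|\leq\rho+3$ the map $f$ differs from its Taylor polynomial of degree $d$ by at most
\[
\|f\|\sum_{j>d}d^{-j/4}\leq\|f\|\,d^{-d/4}.
\]
Let $P$ be this polynomial for $F$. Then $|F-P|\leq d^{-d/8}\leq\epsilon$ on that ball, and by (\ref{eq:cauchy}) we have $|j(F-P)(z)|\leq C\epsilon$ for $|z|\leq\rho+2$.

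\emph{Step 2: A polynomial frame.} Let $R_0$ be a large constant depending only on $n$. Take a maximal $1$-separated subset of $\{|z|\leq\rho\}$ and split it into a bounded number of $R_0$-separated sets $Y$. Put $\Omega_t=\bigcup_{y\in Y}B(y,t)$. The sets $\Omega_1$ cover $\{|z|\leq\rho\}$, so it is enough to treat the points $z\in\Omega_1$ for one $Y$. Let
\[
Q_0(z)=\sum_{y\in Y}e^{\bar y\cdot z-|y|^2/2}.
\]
After multiplication by $e^{-|z|^2/2}$, the term of index $y$ has modulus $e^{-|z-y|^2/2}$. Thus $\|Q_0\|\leq C$, and if $R_0$ is large this term dominates the sum of the others on $B(y,3)$. By step 1 the Taylor polynomial $Q$ of degree $d$ of $Q_0$ satisfies
\[
C^{-1}\leq|Q(z)|e^{-|z|^2/2}\leq C\qquad\text{on }\Omega_3.
\]
Consequently, for $z\in\Omega_2$ the covariant jet $u(z)=jQ(z)$ is a unit, with $u(z)$ and $u(z)^{-1}$ bounded, and
\[
jf(z)=u(z)\cdot T(f/Q)(z)
\]
for every holomorphic $f$. If $\|G\|\leq K$ then $|G/Q|\leq C$ on $\Omega_3$. So $T(G/Q)$ is bounded by $C$ and $C$-Lipschitz on each ball $B(y,2)$.

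\emph{Step 3: The tests.} The map $\Phi=T(P/Q)$ is the quotient by $Q^{r+1}$ of a polynomial map of degree at most $(r+1)d$. Let $V\subset\C^n\times\J^r$ be the Zariski closure of
\[
\{(z,a-\Phi(z))\mid Q(z)\neq0,\ a\in A\}.
\]
It is irreducible of dimension $p=n+\dim A\leq N-c$.

Suppose (\ref{eq:near}) holds at $z\in\Omega_1$. Replace $F$ by $P$ and multiply by $u(z)^{-1}$, which preserves $A$. We obtain a point $(z,w)\in V$ with $|w-T(G/Q)(z)|\leq C\epsilon$, and in particular $|w|\leq C_1$ for a constant $C_1$.

Let $\{(z_i,w_i')\}$ be a maximal $\epsilon$-separated subset of $V\cap(\Omega_1\times\{|w|\leq C_1\})$, and put $w_i=u(z_i)w_i'$. Some $(z_i,w_i')$ is within $\epsilon$ of $(z,w)$. The Lipschitz bound gives $|T(G/Q)(z_i)-w_i'|\leq C\epsilon$, and therefore $|jG(z_i)-w_i|\leq C\epsilon$.

\emph{Step 4: Their number.} By Lelong's inequality \cite{Ch}, the ball of radius $\epsilon/2$ about a point of $V$ meets $V$ in volume at least $C^{-1}\epsilon^{2p}$. The balls about the points $(z_i,w_i')$ are disjoint and lie in $\{|z|\leq2\rho,\ |w|\leq C_1+1\}$. It remains to show that the volume of $V$ in this region is at most $Cd^n$.

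Let $\omega_1$ and $\omega_2$ be the normalized Fubini--Study forms in the affine coordinates $z/\rho$ and $w$. In our region the Euclidean K\"ahler form is at most $C(\rho^2\omega_1+\omega_2)$. So the volume is at most
\[
C\sum_{j=0}^{\min(n,p)}\rho^{2j}\int_V\omega_1^j\wedge\omega_2^{p-j}.
\]
By Crofton's formula, the integral is the average number of points of $V$ on $j$ affine hyperplanes in $z$ and $p-j$ affine hyperplanes in $w$. For almost all choices these points are finite in number and satisfy $Q\neq0$. They then correspond to isolated solutions $(z,a)$, in $\C\mathbb P^n\times\bar A$, of $j$ equations of bidegree $(1,0)$ and $p-j$ equations of bidegree $((r+1)d,1)$. Here $\bar A$ is the projective closure. By B\'ezout's theorem (\cite{Fu}, chapter 12) the number of isolated solutions is at most the intersection number
\[
\binom{p-j}{\dim A}\big((r+1)d\big)^{n-j}\deg A.
\]
Since $\rho^2\leq d$, the volume is at most $C\sum_j\rho^{2j}d^{n-j}\leq Cd^n$.
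\end{proof}

\section{The main theorem}\label{sec:main}

We use the local lemma of Erd\H os and Lov\'asz \cite{EL} in the following form (\cite{AS}, chapter 5).

\begin{lemma}\label{lem:lll}
Consider finitely many events, each of probability at most $p$ and each independent of the family formed by all but at most $\Delta$ of the others. If $ep(\Delta+1)\leq1$, then with positive probability none of them occurs.
\end{lemma}

\begin{proof}[Proof of theorem \ref{thm:main}]
A constant is called universal if it depends only on $n,q,m,r,h$ and $A$. In this proof $C$ denotes universal constants. Put $\kappa=2c-q\geq1$.

\emph{Step 1: Choice of parameters and of the metric.} Let $K$ be the constant of lemma \ref{lem:random} for $|\omega_{\mid D^\perp}|\leq1$. Put $\delta'=\delta/K$ and $\theta_k=\tau_k/\delta'$. Let $d$ be the least integer with $d^{d/8}\geq1/\delta'$, so that $d\leq C\lambda(\delta)$ and $d\to\infty$ as $\delta\to0$. Put
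\[
\epsilon=\gamma_1d^{-n/\kappa},\qquad R=\tfrac12d^{1/5},
\]
where $\gamma_1\in(0,1)$ is a universal constant to be fixed in step 4. We take $\delta_0$ so small that $d$ is large enough for proposition \ref{pro:count}, $R\geq1$, $\epsilon\geq e^{-d}$ and $Ke^{-R^2/8}\leq\epsilon$.

We now replace $g$ by $g_{\mid D}\oplus\ell^{-2}g_{\mid D^\perp}$, with $\ell>0$ small and independent of $k$. This affects neither the class of A.H. sequences nor the quantities in the statement. In the new metric the derivative of $j^r_D\theta_k$ along a unit vector of $D^\perp$ is $O(\ell)$, and $|\omega_{\mid D^\perp}|=O(\ell^2)$. By (\ref{eq:conn}) we can fix $\ell$ so that $|\omega_{\mid D^\perp}|\leq1$ and, in every chart and for $k\gg1$,
\begin{equation}\label{eq:frozen}
|j^r_D\theta_k(z,s)-j^r_D\theta_k(z,0)|\leq\epsilon\qquad\text{for }|z|\leq2R,\ |s|\leq2.
\end{equation}
From now on $g_k$, the charts, the net $\Lambda$ and the sections $\chi_{\Lambda'}$ refer to the new metric.

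\emph{Step 2: The events.} Let $\dist'\leq\dist$ be the distance of the metric
\[
R^{-2}{g_k}_{\mid D}\oplus{g_k}_{\mid D^\perp}.
\]
In a chart it converges on bounded sets, as $k\to\infty$, to the distance of $R^{-2}|dz|^2+|ds|^2$. Choose a maximal $1$-separated set for $\dist'$. For each point $x$ of it put
\[
U_x=\{y\in M\mid\dist'(x,y)\leq1\},\qquad\Lambda_x=\{a\in\Lambda\mid\dist'(x,a)\leq5\},\qquad\chi_x=\chi_{\Lambda_x}.
\]
The sets $U_x$ cover $M$. Let $B_x$ be the event that
\[
\dist\big(j^r_D(\theta_k+\chi_x)(y),A\big)\leq2\epsilon\qquad\text{for some }y\in U_x.
\]
It depends only on the $\xi_a$ with $a\in\Lambda_x$. So it is independent of the family of the $B_{x'}$ with $\dist'(x,x')>10$. For $k\gg1$ the number of remaining $x'$ is at most a constant $\Delta$ depending only on $2n+q$.

\emph{Step 3: Their probability.} We work in a chart at $x$, where $U_x\subset\{|z|\leq2R,\ |s|\leq2\}$. By lemma \ref{lem:limit} there is $F\in\F$, with $\|F\|\leq1/\delta'\leq d^{d/8}$, such that $jF$ is $\epsilon$-close to $j^r_D\theta_k(\cdot,0)$ on $|z|\leq2R$. This $F$ is not random. Choose an $\epsilon$-dense set of at most $C\epsilon^{-q}$ points $s_l$ in $\{|s|\leq2\}$.

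Suppose that $B_x$ occurs, at the point $y=(z,s)$, and take $l$ with $|s-s_l|\leq\epsilon$. By lemma \ref{lem:limit} there is $G\in\F$, with $\|G\|\leq K$, such that $jG$ is $\epsilon$-close to $j^r_D\chi_x(\cdot,s_l)$ on the ball of radius $2R+1$. The function $j^r_D\chi_x$ is $C$-Lipschitz in $s$ on the region considered, by (\ref{eq:conn}) and item (2) of lemma \ref{lem:random}. Together with (\ref{eq:frozen}) this gives
\[
\dist(j(F+G)(z),A)\leq K'\epsilon
\]
for a universal constant $K'\geq K$. Let $(z_i,w_i)$ be the pairs which proposition \ref{pro:count} associates with $F$ and $K'$. We conclude that
\begin{equation}\label{eq:test}
|j^r_D\chi_x(z_i,s_l)-w_i|\leq C\epsilon\qquad\text{for some }i,l.
\end{equation}
Each point $(z_i,s_l)$ is at $\dist'$ less than $4$ from $x$, so the point of $\Lambda$ nearest to it belongs to $\Lambda_x$. By (\ref{eq:small}), each of the inequalities (\ref{eq:test}) has probability at most $C\epsilon^{2N}$. Therefore
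\[
\Prob(B_x)\leq C\,d^n\epsilon^{-2(N-c)}\cdot\epsilon^{-q}\cdot\epsilon^{2N}=C\,d^n\epsilon^{\kappa}=C\gamma_1^{\kappa}.
\]

\emph{Step 4: Conclusion.} The last constant $C$ does not depend on $\gamma_1$. We fix $\gamma_1$ so that $eC\gamma_1^\kappa(\Delta+1)\leq1$. By lemma \ref{lem:lll}, for each $k\gg1$ we can choose the $\xi_a$ so that no $B_x$ occurs. Put
\[
\sigma_k=\tau_k+\delta'\chi_\Lambda.
\]
By lemma \ref{lem:random} this sequence is A.H. and satisfies item (1).

Let $y\in U_x$ and $a\in\Lambda\setminus\Lambda_x$, so that $\dist'(a,y)>4$. In the chart at $a$ the box $\{|z|\leq R,\ |s|\leq2\}$ has $\dist'$-radius less than $3$, so it does not contain $y$. Since $\psi_a$ is supported in $|s|\leq2$, either it vanishes near $y$ or $\dist(a,y)\geq R$. Item (2) of lemma \ref{lem:random} gives
\[
|j^r_D(\chi_\Lambda-\chi_x)(y)|\leq Ke^{-R^2/8}\leq\epsilon.
\]
As $B_x$ does not occur and $A$ is a cone,
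\[
\dist(j^r_D\sigma_k(y),A)\geq\delta'\epsilon\geq\gamma\,\delta\,\lambda(\delta)^{-n/\kappa}
\]
with $\gamma$ universal.
\end{proof}

\section{Optimality of the estimate}\label{sec:opt}

The idea is to build a polynomial of degree $O(d)$ whose jet runs along $A$ very fast near $d^n$ points of a tiny ball. A bounded perturbation is almost constant on that ball, and each of the $d^n$ points rules out a different set of values for the constant. We need a germ whose jet meets $A$ at an isolated point.

\begin{lemma}\label{lem:isolated}
Let $A\subset\J^r$ be a closed algebraic set of codimension at least $e$, where $e\leq n$, and let $a_0\in A$. There is a polynomial map $f$ with $Tf(0)=a_0$ such that $Tf(z)\in A$ for only finitely many $z\in\C^e\times\{0\}$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the affine space of polynomial maps of degree at most $2r+1$ with $Tf(0)=a_0$. For $z\neq0$ the map $\mathcal P\to\J^r$, $f\mapsto Tf(z)$, is onto. Indeed, we may add to $f$ any element of $\J^r$ multiplied by the $(r+1)$-th power of a linear form not vanishing at $z$. Hence the set of pairs $(z,f)\in(\C^e\setminus\{0\})\times\mathcal P$ with $Tf(z)\in A$ has dimension at most $\dim\mathcal P$. Its generic fiber over $\mathcal P$ is finite.
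\end{proof}

\begin{proof}[Proof of theorem \ref{thm:opt}]
Constants depend only on $n,q,m,r$ and $A$. Put $\kappa=2c-q$. For a large integer $d$, put $\epsilon=d^{-n/\kappa}\geq d^{-n}$.

\emph{Step 1: A germ adapted to $A$.} Choose a smooth point $a_0$ of a component of $A$ of dimension $N-n-c$. Let $y\mapsto a(y)$, $y\in\C^{N-n-c}$, be a local parametrization with $a(0)=a_0$. Take $f$ from lemma \ref{lem:isolated} with $e=n$, and put
\[
\Theta(\zeta,y)=Tf(\zeta)-a(y).
\]
The origin is an isolated zero of the holomorphic map $\Theta$. By the Nullstellensatz there is an integer $\mu\geq1$ such that near the origin
\begin{equation}\label{eq:loj}
|\Theta(\zeta,y)|\geq|(\zeta,y)|^\mu.
\end{equation}

The Zariski closure $W$ of $\{a-Tf(\zeta)\mid a\in A,\ \zeta\in\C^n\}$ has dimension at most $N-c$, and so has its tangent cone at $0$ \cite{Ch}. Choose a complex subspace $\Pi\subset\J^r$ of dimension $c$ which meets this cone only at $0$. Then $\dist(t,W)\geq\gamma_0|t|$ for small $t\in\Pi$ and some $\gamma_0>0$. In particular
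\begin{equation}\label{eq:cone}
|\Theta(\zeta,y)+t|\geq\gamma_0|t|\qquad\text{for small }t\in\Pi.
\end{equation}

Let $K_1$ be a bound for $|TG(0)|$ when $\|G\|\leq1$, and put $K_2=2K_1/\gamma_0$. Split $\Pi=\Pi_1\oplus\Pi_2$ orthogonally into real subspaces of dimensions $\kappa$ and $q$. Fix a linear map $\iota\colon\R^q\to\Pi_2$ with $|\iota(s)|=K_2|s|$. In the ball of radius $K_2$ of $\Pi_1$, choose $d^n$ points $t_\alpha$, $\alpha\in\{1,\dots,d\}^n$, forming a $C\epsilon$-dense set.

\emph{Step 2: Interpolation.} Put
\[
l=r+\mu+1,\qquad\rho=d^{-n},\qquad\varrho=d^{-2n-(n+1)l},\qquad b=(K_1+K_2+1)\varrho^{-\mu}.
\]
Consider the points $z_\alpha=\rho\,(e^{2\pi i\alpha_1/d},\dots,e^{2\pi i\alpha_n/d})$ and the polynomials
\[
L_\alpha(z)=\prod_{j=1}^n\frac1d\sum_{\nu=0}^{d-1}\Big(\frac{z_j}{z_{\alpha,j}}\Big)^\nu,\qquad H_\alpha=1-(1-L_\alpha^l)^l.
\]
The polynomial $L_\alpha$ equals $1$ at $z_\alpha$ and $0$ at the other points $z_{\alpha'}$. Hence $H_\alpha-1$ vanishes to order $l$ at $z_\alpha$, and $H_\alpha$ vanishes to order $l$ at the other points. Moreover
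\begin{equation}\label{eq:lagr}
|H_\alpha(z)|\leq C\prod_j\max(1,|z_j|/\rho)^{dl^2}.
\end{equation}
Regarding $t_\alpha$ and $\iota(s)$ as polynomial maps, define
\[
F_0(z)=\sum_\alpha H_\alpha(z)\,(bf+t_\alpha)(z-z_\alpha),\qquad F(z,s)=F_0(z)+\iota(s)(z).
\]
By (\ref{eq:lagr}) we have $|F|\leq d^C(1+d^n|z|)^{Cd}$ for $|s|\leq2$. Thus for some constant $C_*$
\begin{equation}\label{eq:size}
\|F(\cdot,s)\|\leq d^{C_*d}\qquad\text{for }|s|\leq2.
\end{equation}

The map $\zeta\mapsto F_0(z_\alpha+\zeta)-bf(\zeta)-t_\alpha(\zeta)$ vanishes to order $l$ at $0$. By (\ref{eq:lagr}) it is bounded by $Cbd^n$ on $|\zeta|\leq\rho/d$. By the Schwarz lemma and the Cauchy inequalities, its $r$-jet on $|\zeta|\leq\varrho$ is bounded by
\[
Cbd^n(d/\rho)^l\varrho^{\,l-r}\leq Cd^{n+(n+1)l}\varrho=Cd^{-n}.
\]
Since also $|z_\alpha+\zeta|\leq C\epsilon$, we obtain
\begin{equation}\label{eq:jetF}
TF(z_\alpha+\zeta,s)=b\,Tf(\zeta)+t_\alpha+\iota(s)+O(\epsilon)\qquad\text{for }|\zeta|\leq\varrho,\ |s|\leq1.
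\end{equation}

\emph{Step 3: No bounded perturbation escapes.} Let $G(z,s)$ be continuous, with $G(\cdot,s)\in\F$ and $\|G(\cdot,s)\|\leq1$ for $|s|\leq1$. Put $w(s)=TG(0,s)$. This is continuous and bounded by $K_1$. Consider the domain
\[
\mathcal D=\{|(\zeta,y)|\leq\varrho\}\times\{t\in\Pi\mid|t|\leq K_2\}\subset\C^N.
\]
Write $t=t'+\iota(s)$ with $t'\in\Pi_1$, so that $|s|\leq1$ and $|t'|\leq K_2$. For $\vartheta\in[0,1]$ define
\[
\Psi_\vartheta\colon\mathcal D\to\J^r,\qquad\Psi_\vartheta(\zeta,y,t)=b\,\Theta(\zeta,y)+t+\vartheta\,w(s).
\]
Where $|(\zeta,y)|=\varrho$, inequality (\ref{eq:loj}) gives $|\Psi_\vartheta|\geq1$. Where $|t|=K_2$, inequality (\ref{eq:cone}) applied to $t/b$ gives $|\Psi_\vartheta|\geq\gamma_0K_2-K_1>0$. So no $\Psi_\vartheta$ vanishes on $\partial\mathcal D$.

The map $\Psi_0$ is holomorphic between spaces of the same dimension, and by (\ref{eq:loj}) and (\ref{eq:cone}) its only zero is the origin. Its degree is therefore positive, and $\Psi_1$ has a zero $(\zeta,y,t'+\iota(s))$.

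Choose $\alpha$ with $|t_\alpha-t'|\leq C\epsilon$ and put $z=z_\alpha+\zeta$. The Cauchy inequalities give $TG(z,s)=w(s)+O(\epsilon)$. By (\ref{eq:jetF}),
\[
T(F+G)(z,s)=b\,Tf(\zeta)+t'+\iota(s)+w(s)+O(\epsilon)=b\,a(y)+O(\epsilon).
\]
Now $b\,a(y)\in A$, and at this point $j$ and $T$ differ by a bounded unit. Hence
\begin{equation}\label{eq:caught}
\dist(j(F+G)(z,s),A)\leq C\epsilon.
\end{equation}

\emph{Step 4: The sections.} Given a small $\delta$, let $d$ be the largest integer with $d^{C_*d}\leq1/\delta$. Then $d\geq\lambda(\delta)/C$. In charts at a fixed point of $M$ put
\[
\tau_k=\delta\,\beta(k^{-1/6}|v|)\,\beta(|s|)\,F(z,s)\,e^{-|z|^2/2}.
\]
This sequence is A.H. because $F$ is a polynomial, and $|\tau_k|\leq1$ by (\ref{eq:size}). Let $\sigma_k$ be A.H. with $|\sigma_k-\tau_k|\leq\delta$. By lemma \ref{lem:limit}, every subsequence has a further subsequence along which $(\sigma_k-\tau_k)/\delta$ converges to $Ge^{-|z|^2/2}$, with $G$ as in step 3. By (\ref{eq:caught}),
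\[
\limsup_{k\to\infty}\ \min_{x\in M}\dist(j^r_D\sigma_k(x),A)\leq C\delta\epsilon\leq C\delta\,\lambda(\delta)^{-n/\kappa}.\qedhere
\]
\end{proof}

\begin{remark}
The obstruction does not come from large derivatives of $\tau_k$. Since $\delta\|F(\cdot,s)\|\leq1$ and $F$ is affine in $s$ with bounded slope, the Cauchy inequalities bound each $|\nabla^j\tau_k|$, for $k\gg1$, independently of $\delta$.
\end{remark}

\section{Smooth strata and control of all derivatives}\label{sec:smooth}

The local lemma tolerates a much weaker local estimate than the coloring argument does, and this is why holomorphicity can be dropped. The estimate we need is a form of Yomdin's quantitative Sard theorem \cite{Yo83}.

\begin{lemma}\label{lem:sard}
Let $H\colon\R^a\times\R^b\to\R^l$ be a polynomial map of degree at most $e$. Let $S$ be the set of $u\in\R^b$, $|u|\leq\delta$, for which there are $|x|\leq1$ and a unit covector $\mu$ with
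\[
|H(x,u)|\leq\eta,\qquad|\mu\circ\partial_xH(x,u)|\leq\eta,\qquad|\mu\circ\partial_uH(x,u)|\geq1/K.
\]
Then $\operatorname{vol}(S)\leq CK\eta\,\delta^{b-1}$, where $C$ depends only on $a,b,l,e$.
\end{lemma}
\begin{proof}
By semialgebraic choice \cite{vdD} we can select $x(u)$ and $\mu(u)$ as semialgebraic functions on $S$. We make the choice with $\delta,\eta,K$ and the coefficients of $H$ as parameters, so that its complexity depends only on $a,b,l,e$. The functions $x(u)$ and $w(u)=H(x(u),u)$ are $C^1$ on an open subset of full measure of $S$. There the chain rule gives
\[
\mu\circ\partial_uH=\mu\circ dw-(\mu\circ\partial_xH)\circ dx,\qquad\text{so}\qquad1/K\leq|dw|+\eta|dx|.
\]
On a line parallel to a coordinate axis, the domain of each component of $w$ or $x$ splits into a bounded number of points and intervals on which the component is continuous and monotone. As $|w|\leq\eta$ and $|x|\leq1$, Fubini's theorem gives $\int_S|dw|\leq C\eta\delta^{b-1}$ and $\int_S|dx|\leq C\delta^{b-1}$. It remains to integrate the last inequality over $S$.
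\end{proof}

\begin{proof}[Proof of theorem \ref{thm:smooth}]
We keep the original metric. Constants may now depend on all the fixed data, but not on $\delta$ or on $k\gg1$. We may assume $\nu\leq1$. With $K$ from lemma \ref{lem:random}, put
\[
\delta'=\delta/K,\qquad\eta=\delta^{1+\nu},\qquad R=\log(1/\delta),\qquad\varrho=\delta^{\nu/(2\dim M)}.
\]
The section $\sigma_k=\tau_k+\delta'\chi_\Lambda$ satisfies item (1) for all values of the $\xi_a$.

Cover $X$ by closed balls $U\subset X$ of radius $2\varrho$ whose centers are $\varrho$-separated in $M$. Let $\Lambda_U$ consist of the points of $\Lambda$ within distance $R+1$ of the center of $U$, and put $\sigma_U=\tau_k+\delta'\chi_{\Lambda_U}$. Let $B_{U,i}$ be the event that at some point of $U$ the jet $j^r_D\sigma_U$ lies in $B(y_i,3\rho/2)$ and $f_i\circ j^r_D\sigma_U$ is not $2\eta$-transverse to $\mathbf 0$ along $TX$. For each $U$ only a bounded number of these events are non-empty, and we discard the others.

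By lemma \ref{lem:random}, the jets of $\sigma_k$ and $\sigma_U$ differ on $U$ by at most $\delta e^{-R^2/8}=o(\eta)$ in $C^1$-norm. So for small $\delta$ item (2) holds if no $B_{U,i}$ occurs.

To estimate $\Prob(B_{U,i})$, choose $a\in\Lambda$ within $\frac12$ of the center of $U$, and fix all variables except $u=\delta'\xi_a$. In normal coordinates $x$ of $X$ put
\[
H(x,u)=f_i(j^r_D\sigma_U(x)).
\]
If the event occurs for some $u$, then for small $\delta$ the map $H$ is defined for all $|x|\leq2\varrho$ and $|u|\leq\delta'$. Each of its derivatives is bounded by a constant. By item (3) of lemma \ref{lem:random}, $\partial_uH$ has a right inverse of bounded norm.

Choose $e$, depending only on $\nu$ and $\dim M$, with $\varrho^e\leq\delta\eta$. For small $\delta$, the Taylor polynomial of degree $e$ of $H$ is $\eta$-close to $H$ in $C^1$-norm on this domain. Lemma \ref{lem:sard}, applied to this polynomial with $C\eta$ in place of $\eta$, gives
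\[
\Prob(B_{U,i})\leq C\eta/\delta=C\delta^\nu.
\]
Each event shares variables with at most $C(R/\varrho)^{\dim M}=C\delta^{-\nu/2}R^{\dim M}$ others. The product of the two bounds tends to $0$ with $\delta$, so lemma \ref{lem:lll} applies.
\end{proof}

\begin{remark}
Consider a stratum of an approximately holomorphic stratification in the sense of \cite{MT}, section 4, with all derivatives of its local equations controlled. In a bounded region, and at a fixed distance from its boundary, it is given by a bounded system of equations. This is the only part of a stratum for which the proof of theorem 7.2 of \cite{MT} constructs a perturbation; the rest is handled there by Whitney's condition. Theorem \ref{thm:smooth} provides that perturbation intrinsically, with all derivatives up to order $h$ small. When $q=1$, $X=M$ and $f_i\circ j^r_D\sigma_k$ is A.H., transversality along $TM$ implies transversality along $D$ (\cite{Mo13}, section 2.1). Theorem \ref{thm:smooth} also covers the non-holomorphic stratum of example 6.1 of \cite{MT}.
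\end{remark}

The next result shows that theorem \ref{thm:smooth} cannot be improved. It also shows that in theorem \ref{thm:main} one cannot make the full derivative small and keep the same $\eta$. For $q=1$ and $m=n+1$, a section is $\eta$-transverse to $\mathbf 0$ exactly when its norm is everywhere at least $\eta$.

\begin{proposition}\label{pro:full}
Let $q=1$ and $m=n+1$. Let $\Omega=\Omega(\delta)\geq10$ be any function such that $\delta\Omega^j$ is bounded for each $j$, for instance $\Omega=10\exp\sqrt{\log(1/\delta)}$. For each $\delta\in(0,1)$ there is an A.H. sequence $\tau_k$, with constants independent of $\delta$, with the following property. Every A.H. sequence $\sigma_k$ with $|\sigma_k-\tau_k|\leq\delta$ and $|\nabla(\sigma_k-\tau_k)|\leq\delta$ satisfies $\min_M|\sigma_k|\leq C\delta/\Omega$ for $k\gg1$.
\end{proposition}
\begin{proof}
Define $\tau_k$ as in step 4 of section \ref{sec:opt}, now with
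\[
F(z,s)=(\Omega z,\ 3s+3i\sin\Omega s)\in\C^n\times\C.
\]
The hypothesis on $\Omega$ gives the uniform A.H. bounds. Let $Ge^{-|z|^2/2}$ be a limit of $(\sigma_k-\tau_k)/\delta$, and write $G=(G',G'')$. Then $\|G(\cdot,s)\|\leq1$ and $|\partial_sG(0,s)|\leq1$.

The real part of $3s+3i\sin\Omega s+G''(0,s)$ is $4$-Lipschitz and vanishes at some $|s_0|\leq1/3$. The imaginary part vanishes at some $s\in[s_0,s_0+2\pi/\Omega]$, and $|s|\leq1$. At this $s$ and at $z=-G'(0,s)/\Omega$, the Cauchy inequalities give $|F+G|\leq C/\Omega$. We conclude as in section \ref{sec:opt}.
\end{proof}

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of corollary \ref{cor:zero}]
Let $A\subset\J^1$ consist of the jets $(\sigma_0,\sigma_1)$ with $\sigma_0=0$ and $\operatorname{rank}\sigma_1<m$. It is admissible of codimension $m+(n-m+1)=n+1$. The distance from $j^1_D\sigma$ to $A$ is comparable to the maximum of $|\sigma|$ and the least singular value of $\partial\sigma$. For an A.H. sequence, $\nabla_D\sigma_k-\partial\sigma_k=O(k^{-1/2})$. The two assertions are thus theorems \ref{thm:main} and \ref{thm:opt} with $c=1$.
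\end{proof}

\begin{proof}[Proof of corollary \ref{cor:strat}]
We write $T^r$ and $T^{r+1}$ for ordinary jets of the two orders. The non-transverse jets form a constructible set, so its closure $\Sigma=\Sigma(\mathcal S)$ is algebraic. Multiplication by a nowhere zero holomorphic function $u$ acts on $r$-jet extensions through the biholomorphism $(z,w)\mapsto(z,T^ru(z)\cdot w)$, which preserves $\C^n\times S$ for every $S\in\mathcal S$. Hence $\Sigma$ is preserved by the units. It is clearly preserved by $U(n)\times\Gamma$.

Suppose that $\Sigma$ has codimension $e\leq n$. Choose a smooth point $a_0$ of a component of that codimension, having a neighborhood in $\Sigma$ made of non-transverse jets. Let $a(y)$ parametrize this neighborhood, and take $f$ from lemma \ref{lem:isolated} applied to $\Sigma$. The map
\[
(z,y)\longmapsto T^{r+1}f(z)-a(y),\qquad z\in\C^e\times\{0\},
\]
is holomorphic between spaces of the same dimension and has an isolated zero at the origin. This zero has positive degree, so it persists when $f$ is replaced by $f+\xi$, with $\xi\in\J^r$ small. Thus for no small $\xi$ is $T^r(f+\xi)$ transverse to all members of $\mathcal S$. This contradicts Sard's theorem, because $(z,\xi)\mapsto T^r(f+\xi)(z)$ is a submersion. So $\Sigma$ has codimension at least $n+1$, and theorems \ref{thm:main} and \ref{thm:opt} apply with $c=1$.

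For the last assertion, suppose that along a subsequence there are points $x_k$ at which $j^r_D\sigma_k$ meets a stratum $S$ with angle along $D$ tending to $0$. In charts at $x_k$, take a limit $F=F(\cdot,0)$ as in lemma \ref{lem:limit}. Then $T^{r+1}F(0)\notin\Sigma$, and $T^rF(0)$ lies in a stratum $S'$. So the derivative of $T^rF$ at $0$ is onto modulo $TS'$.

Now $jF(z)=u(z)\cdot T^rF(z)$, where $u(z)$ is a unit and $u(0)=1$. The orbits of the units are tangent to $S'$, so the derivative of $jF$ at $0$ is also onto modulo $TS'$. By Whitney's condition (A), every limit of the tangent spaces to $S$ at $j^r_D\sigma_k(x_k)$ contains $TS'$. Since $j^r_D\sigma_k(\cdot,0)\to jF$ in $C^1$, the angles are bounded from below, a contradiction.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:imm}]
Put $p=2n+\lfloor q/2\rfloor$ and let $E$ be trivial of rank $p+1$. View a $1$-jet $(\sigma_0,\sigma_1)$ as a matrix of size $(p+1)\times(n+1)$, and let $A$ be the set of matrices of rank at most $n$. Units act by column operations, so $A$ is admissible. Its codimension is $p+1-n=n+c$, with $c=\lfloor q/2\rfloor+1>q/2$.

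Apply theorem \ref{thm:main} to $\tau_k=0$. The least singular value of $(\sigma_k,\partial\sigma_k)$ is then bounded from below. So $\sigma_k$ has no zeros, and its projectivization $\phi_k\colon M\to\C\mathbb P^p$ has $\partial\phi_k$ uniformly injective, while $\bar\partial\phi_k=O(k^{-1/2})$. Hence $d\phi_k$ is injective on $D$ for $k\gg1$. Finally, $\sigma_k$ identifies $\phi_k^*\mathcal O(1)$ with $L^{\otimes k}$, which gives the cohomology class.
\end{proof}

\end{document}
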